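\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\G}{\Gamma}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ic}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Noise stability for non-elementary random walks]{Noise stability for all non-elementary random walks on word hyperbolic groups}
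\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-elementary random walk on a word hyperbolic group is noise stable in total variation, for all noise parameters and with no moment condition. If the first moment is finite, then the convergence is exponential and the entropy drops strictly.
\end{abstract}

\maketitle

\section{Introduction}

Consider a probability measure $\mu$ on a countable group $\G$ with identity $o$, and the random walk $w_n=x_1\cdots x_n$ whose increments are independent with law $\mu$. Given $\rho\in[0,1]$, form a second walk $w_n'=x_1'\cdots x_n'$ by resampling each increment with probability $\rho$, independently of the others. The pair $(w_n,w_n')$ is then a random walk on $\G\times\G$ with step distribution
\[
\pi^\rho:=\rho\,\mu\times\mu+(1-\rho)\mu_{\rm diag},
\]
where $\mu_{\rm diag}$ is the image of $\mu$ under $x\mapsto(x,x)$. We write $\mu_n$ and $\pi^\rho_n$ for the laws at time $n$, so that $\pi^1_n=\mu_n\times\mu_n$. The question is whether the two endpoints reveal that the walks share some increments. This is measured by the total variation distance $\|\nu-\nu'\|_\TV:=\sup_A|\nu(A)-\nu'(A)|$.

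\begin{definition}[\cite{BB,BT}]
The $\mu$-random walk is \emph{noise sensitive} if $\|\pi_n^\rho-\mu_n\times\mu_n\|_\TV\to0$ for every $0<\rho<1$. It is \emph{noise stable} if this distance tends to $1$ for every $0\le\rho<1$.
\end{definition}

Benjamini and Brieussel, who initiated the subject, showed that non-Liouville walks are not noise sensitive \cite{BB}. Suppose now that $\G$ is word hyperbolic and that $\mu$ is \emph{non-elementary}, that is, its support generates a non-elementary subgroup. Tanaka proved that if $\mu$ has finite first moment, then the distance tends to $1$ for all $\rho$ below some $\rho_*>0$, and asked for the value of $\rho_*$ \cite{Tan}. B\'enard and Tanaka obtained $\rho_*=1$ under two further hypotheses: $\mu$ has a finite exponential moment, and some homomorphism $\G\to\R$ has mean zero under $\mu$ without vanishing on its support \cite{BT}. In that case they also showed that the \emph{harmonic measures} $\nu_{\pi^\rho}$, the laws of $\lim_n(w_n,w_n')$ in $(\partial\G)^2$, are pairwise singular. We remove all of these hypotheses, including the finite first moment.

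\begin{theorem}\label{Thm:1}
Let $\mu$ be any non-elementary probability measure on a word hyperbolic group $\G$. For all distinct $\rho,\rho'\in[0,1]$, the measures $\nu_{\pi^\rho}$ and $\nu_{\pi^{\rho'}}$ are mutually singular, and
\[
\|\pi_n^\rho-\pi_n^{\rho'}\|_\TV\to1\quad\text{as $n\to\infty$}.
\]
In particular, the $\mu$-random walk is noise stable.
\end{theorem}

Under the moment condition of \cite{Tan} we obtain a rate. Let $H$ denote the Shannon entropy and $h(\mu):=\lim_n H(\mu_n)/n$ the asymptotic entropy.

\begin{theorem}\label{Thm:2}
Suppose in addition that $\mu$ has finite first moment. For every $0\le\rho<1$ there is $c>0$ such that
\[
\|\pi_n^\rho-\mu_n\times\mu_n\|_\TV\ge1-e^{-cn}\quad\text{for all large $n$}.
\]
Moreover, $h(\pi^\rho)<2h(\mu)$.
\end{theorem}

By \cite[Theorem 3.1]{Tan}, the dimension of $\nu_{\pi^\rho}$ is $h(\pi^\rho)/l$, where $l$ is the drift of $\mu$. Hence $\dim\nu_{\pi^\rho}<\dim\nu_{\mu\times\mu}$ for every $\rho<1$, which answers the question in \cite[Section 1.1]{BT}. The exponential rate can fail for heavier tails (Example \ref{Ex:slow}).

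The proofs do not use local finiteness of the Cayley graph. We give them for a countable group acting acylindrically on a hyperbolic Cayley graph, for a possibly infinite generating set, when the semigroup generated by $\supp\mu$ contains two independent loxodromic elements. Every acylindrically hyperbolic group has such a Cayley graph \cite{Osin}. In this generality the entropy inequality is asserted when $H(\mu)<\infty$; for finite generating sets this follows from the moment condition.

In view of \cite{BB}, one might expect every non-Liouville walk to be noise stable. This is false, and a transition in $\rho$ does occur for other groups.

\begin{theorem}\label{Thm:3}
There are a finitely generated metabelian group, a probability measure $\mu$ on it with finite first moment and $h(\mu)>0$, and numbers $0<\rho_0<\rho_1<1$ with the following properties. If $\rho\le\rho_0$, then $\|\pi_n^\rho-\mu_n\times\mu_n\|_\TV\to1$. If $\rho\ge\rho_1$, then
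\[
\limsup_{n\to\infty}\|\pi_n^\rho-\mu_n\times\mu_n\|_\TV\le1-\frac1{2e}\quad\text{and}\quad h(\pi^\rho)=2h(\mu).
\]
\end{theorem}

We do not know whether the measure in Theorem \ref{Thm:3} can be finitely supported, or whether finite entropy suffices in Theorem \ref{Thm:2}.

Let us describe the proofs. As in \cite{Tan}, the statement about total variation in Theorem \ref{Thm:1} is deduced from singularity at the boundary. From \cite{BT} we take the idea of observing an additive function along geodesics. We replace their homomorphism by a circle of quasimorphisms, obtained from the construction of Bestvina and Fujiwara \cite{BF}. At each time scale, the intermediate value theorem selects a member of the circle that is centered at that scale. Limit theorems for quasimorphisms along random walks go back to \cite{BH}, and the Efron--Stein inequality was applied to almost additive functions in \cite{MS}; here we need estimates that hold with no moments.

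Without a moment condition, distance along a geodesic does not tell how much time has elapsed. We therefore use a statistic that does not depend on the parametrization: the side through which the quasimorphism first leaves an interval. It gives bounded functions on $\partial\G$ which forget the first increments, are not nearly constant, and are hardly affected by small noise. Their correlations determine $\rho$.

For Theorem \ref{Thm:2} we show that the endpoint determines the values of a quasimorphism on successive blocks of increments, up to a small error and a short list of alternatives. Block statistics and approximate alignments are used for a related problem on the deletion channel by Jeong and Pernice \cite{JP}.

Section \ref{Sec:prelim} collects background. Section \ref{Sec:qm} contains the estimates on quasimorphisms, Section \ref{Sec:boundary} constructs the functions on the boundary, and Section \ref{Sec:list} constructs the lists. Theorems \ref{Thm:1} and \ref{Thm:2} are proved in Section \ref{Sec:proofs}, and Theorem \ref{Thm:3} in Section \ref{Sec:example}. Appendix \ref{App} supplies the quasimorphisms.

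\subsection*{Notations}
We write $X=(x_i)_{i\ge1}$ and $X'=(x_i')_{i\ge1}$ for the increments, $T$ for the shift on sequences, and $w_{k,n}:=w_k^{-1}w_n$. The set of resampled indices is $\Rc$. It is independent of $X$, and it is also independent of $X'$. Probability and expectation are denoted by $\Pb_\rho$ and $\Eb_\rho$, with no subscript when only $X$ is involved. We set $\psi(t):=\max\{-1,\min\{t,1\}\}$.

\section{Preliminary}\label{Sec:prelim}

\subsection{Hyperbolic Cayley graphs}
Except in Section \ref{Sec:example}, $\G$ is a countable group with a word metric $d$ whose Cayley graph is hyperbolic, and $|g|:=d(o,g)$. We assume that the action is \emph{acylindrical}: for each $R$ there are $L$ and $M$ such that, whenever $d(x,y)\ge L$, at most $M$ elements of $\G$ move both $x$ and $y$ by at most $R$. This is automatic for a finite generating set.

Geodesics are regarded as sequences of vertices. For each $g$ we fix a geodesic $\gamma_g$ from $o$ to $g$, and put $\gamma_g(t):=g$ for $t>|g|$. Let $(x|y)_p$ be the Gromov product. We fix $\delta\ge1$ so large that the following standard facts hold.
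\begin{enumerate}
\item[(H1)] $(x|y)_p\ge\min\{(x|z)_p,(y|z)_p\}-\delta$.
\item[(H2)] Every geodesic from $x$ to $y$ passes within $(x|y)_p+\delta$ of $p$.
\item[(H3)] If a path consists of at most $n$ geodesics, $n\ge2$, then every geodesic with the same endpoints lies in its $\delta\lceil\log_2n\rceil$-neighborhood.
\end{enumerate}

\subsection{Random walks}
Let $\Sigma$ be the semigroup generated by $\supp\mu$. Our standing assumption is that $\Sigma$ contains two loxodromic elements that are independent, that is, have disjoint pairs of fixed points.

This holds for every non-elementary $\mu$ on a word hyperbolic group. Indeed, the walks driven by $\mu$ and by its reflection $\check\mu$ converge to boundary points with non-atomic laws \cite[Section 7]{Kai}, so $\Sigma$ and $\Sigma^{-1}$ have infinitely many limit points. Take $g_n,h_n\in\Sigma$ with $g_n\to\xi$ and $h_n^{-1}\to\eta\ne\xi$ in $\partial\G$. Along a subsequence, $g_n^{-1}\to\xi'$ and $h_n\to\eta'$. Since $\Sigma$ fixes no boundary point, $s\eta'\ne\xi'$ for some $s\in\Sigma\cup\{o\}$. Then $g_nsh_n$ converges to $\xi$ locally uniformly on $\partial\G\setminus\{\eta\}$, so for large $n$ it is loxodromic with fixed points near $\xi$ and $\eta$. A second, disjoint choice of $\xi,\eta$ gives the other element.

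Under the standing assumption, $w_n$ converges almost surely to a point $w_\infty\in\partial\G$ whose law is non-atomic. If $\mu$ has finite first moment, then also $|w_n|/n\to l>0$ almost surely \cite[Theorems 1.1 and 1.2]{MT}.

\begin{lemma}\label{Lem:back}
There is a function $\omega$ with $\omega(R)\to0$ as $R\to\infty$ such that, for all $g\in\G$ and $n\ge0$,
\[
\Pb\Big(\sup_k(g|w_k)_o>R\Big)\le\omega(R)\quad\text{and}\quad\Pb\big((g|w_n^{-1})_o>R\big)\le\omega(R).
\]
\end{lemma}

\begin{proof}
By (H1), the square of the first probability is at most $\Pb_1(\sup_{j,k}(w_j|w_k')_o>R-\delta)$. This supremum is almost surely finite, because two independent walks have distinct limits. The second bound follows from the first one for $\check\mu$.
\end{proof}

\subsection{Noise}
For a square integrable function $f$ of $X$, let $W_k(f)$ be the squared norm of the part of degree $k$ in its Efron--Stein decomposition. Let $\Var_i$ denote the variance with respect to $x_i$ alone. Then
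\begin{equation}\label{Eq:spectral}
\Eb_\rho[f(X)f(X')]=\sum_{k\ge0}(1-\rho)^kW_k(f),\qquad \Ic(f):=\sum_i\Eb\Var_if=\sum_{k\ge1}kW_k(f);
\end{equation}
see \cite[Chapter 8]{OD}. Consequently,
\begin{equation}\label{Eq:ES}
\Var f\le\Ic(f),\qquad\Eb_\rho(f(X)-f(X'))^2\le2\rho\,\Ic(f).
\end{equation}
We call a sequence of functions $\Phi_m$ of $X$ with values in $[-1,1]$ \emph{robust} if
\[
\liminf_{m\to\infty}\Var\Phi_m>0\quad\text{and}\quad\lim_{\rho\to0}\limsup_{m\to\infty}\Eb_\rho|\Phi_m(X)-\Phi_m(X')|=0.
\]
The second condition is the stability of Benjamini, Kalai and Schramm \cite{BKS}.

\begin{lemma}\label{Lem:robust}
If $(\Phi_m)$ is robust and $c_m(\rho):=\Eb_\rho[\Phi_m(X)\Phi_m(X')]$, then
\[
\liminf_{m\to\infty}\,(c_m(\rho)-c_m(\rho'))>0\quad\text{for all $0\le\rho<\rho'\le1$}.
\]
\end{lemma}

\begin{proof}
By \eqref{Eq:spectral}, we have $(1-e^{-1})\sum_{k\ge K}W_k(\Phi_m)\le\Eb_{1/K}|\Phi_m(X)-\Phi_m(X')|$. Hence $\liminf_m\sum_{1\le k<K}W_k(\Phi_m)>0$ for some $K$. Now apply \eqref{Eq:spectral} again.
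\end{proof}

\section{Quasimorphisms along the random walk}\label{Sec:qm}

A function $q:\G\to\R$ is a \emph{quasimorphism} if its \emph{defect} $\sup_{g,h}|q(gh)-q(g)-q(h)|$ is finite. The next statement is the only place where acylindricity is used. It is proved in Appendix \ref{App}.

\begin{proposition}\label{Prop:qm}
There are $r\ge1$, elements $f_0,f_1,f_2\in\supp\mu_r$, and quasimorphisms $q_1,q_2$ of defect at most $1/2$ such that $|q_i(g)|\le|g|/2$ for all $g$, $|q_i(f_i)|\ge10$, and $q_i(f_j)=0$ for $j\ne i$.
\end{proposition}

Put $q^\theta:=(\cos\theta)q_1+(\sin\theta)q_2$. Every $q=q^\theta$ has defect at most $1$ and satisfies
\[
|q(g)|\le|g|,\qquad|q(g)-q(h)|\le d(g,h)+1.
\]
We use these bounds without further comment. The first lemma follows Erd\H os's argument for the Littlewood--Offord problem \cite{Erd}.

\begin{lemma}\label{Lem:LO}
There is $C$ such that $\Pb(q^\theta(w_m)\in I)\le C/\sqrt m$ for all $\theta$, all $m\ge1$ and all intervals $I$ of length $1$.
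\end{lemma}

\begin{proof}
Choose $i\in\{1,2\}$ with $|q^\theta(f_i)|\ge7$, and let $p:=\min_j\mu_r(f_j)$. A block of $r$ increments has the same product, in law, as the following: with probability $2p$ a fair coin chooses between $f_0$ and $f_i$, and otherwise we sample from a residual law. Condition on everything except the outcomes of the coins. Their number $N$ is binomial with parameters $\lfloor m/r\rfloor$ and $2p$.

Replacing one factor $f_0$ by $f_i$ changes $q^\theta(w_m)$ by $q^\theta(f_i)$ up to an error of $4$, hence by at least $3$ in a fixed direction. So the outcomes with $q^\theta(w_m)\in I$ form an antichain. By Sperner's theorem, their conditional probability is at most $(N+1)^{-1/2}$. Finally, $\Eb(N+1)^{-1}\le r/(2pm)$.
\end{proof}

\begin{proposition}\label{Prop:scale}
There are $c_0,C_0>0$ such that for every large $m$ one can choose $q=q^{\theta_m}$ and $\sigma=\sigma_m\ge c_0\sqrt m$ with
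\begin{equation}\label{Eq:two}
\Pb(q(w_m)\ge\sigma)\ge c_0,\qquad\Pb(q(w_m)\le-\sigma)\ge c_0,
\end{equation}
and such that, for all $n\ge1$, $\rho\in[0,1]$ and $\eta\in[12/\sigma,1]$,
\begin{align}
\Pb\Big(\max_{k\le n}|q(w_k)|>\eta\sigma\Big)&\le\frac{C_0n}{\eta^2m},\label{Eq:max}\\
\Pb_\rho\Big(\max_{k\le n}|q(w_k)-q(w_k')|>\eta\sigma\Big)&\le\frac{C_0\rho n}{\eta^2m}.\label{Eq:noise}
\end{align}
\end{proposition}

\begin{proof}
\emph{Choice of $q$ and $\sigma$.} Let $\kappa:=10^{-4}$. By Lemma \ref{Lem:LO}, for large $m$ and each $\theta$ there is a unique $s(\theta)>0$ with
\[
\Eb\tanh^2\big(q^\theta(w_m)/s(\theta)\big)=\kappa.
\]
It is continuous in $\theta$, by strict monotonicity in $s$ and bounded convergence. The continuous function $\theta\mapsto\Eb\tanh(q^\theta(w_m)/s(\theta))$ changes sign under $\theta\mapsto\theta+\pi$, so it has a zero $\theta_m$. Set $q:=q^{\theta_m}$, $s:=s(\theta_m)$ and $\sigma:=\kappa s/4$.

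The positive and negative parts of $\tanh(q(w_m)/s)$ both have mean at least $\kappa/2$. Each is therefore at least $\kappa/4$ with probability at least $\kappa/4$, which gives \eqref{Eq:two}. Also $\Pb(|q(w_m)|>s)\le2\kappa$, so Lemma \ref{Lem:LO} gives $\sigma\ge c_0\sqrt m$ for a suitable $c_0$.

\emph{A bound for one increment.} Let $\lambda:=Ks$, where $K$ is a large constant independent of $m$. We claim that
\begin{equation}\label{Eq:one}
m\,\Eb\min\{q(x_1)^2/\lambda^2,1\}\le1/4.
\end{equation}
As a function of any single increment, $D_n:=q(w_n)-\sum_{i\le n}q(x_i)$ ranges in an interval of length $4$. Thus $\Var D_n\le\Ic(D_n)\le4n$. Let $\varphi$ be the characteristic function of $q(x_1)$. For $|u|\le1/\lambda$ and large $K$,
\[
|\varphi(u)|^m=\big|\Eb e^{iu(q(w_m)-D_m+\Eb D_m)}\big|\ge1-4\kappa-\frac{s+2\sqrt m}{\lambda}\ge1-5\kappa,
\]
so $m(1-|\varphi(u)|^2)\le11\kappa$. Averaging over these $u$ and using $1-(\sin t)/t\ge\min\{t^2,1\}/7$, we get
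\[
m\,\Eb\min\{(q(x_1)-q(x_2))^2/\lambda^2,1\}\le77\kappa.
\]
Choose $B$ with $\Pb(|x_2|\le B)\ge1/2$. Restricting to this event bounds the left side of \eqref{Eq:one} by $308\kappa+2B^2m/\lambda^2$. This proves the claim for large $K$. We also take $K$ so large that $\lambda^2\ge16m$.

\emph{Maximal inequalities.} Call $x_i$ \emph{large} if $|q(x_i)|>\lambda$. This has probability at most $1/(4m)$. Let $G_n$ be $q(w_n)$ minus the sum of $q(x_i)$ over the large increments with $i\le n$. By \eqref{Eq:one},
\[
\Ic(G_n)\le8n+\frac{n\lambda^2}{2m}\le\frac{n\lambda^2}m.
\]
Since $\Pb(|G_m|\le s)>1/2$, Chebyshev's inequality gives $|\Eb G_m|\le3\lambda$. Moreover,
\begin{equation}\label{Eq:add}
|G_n-G_k-G_{n-k}\circ T^k|\le1\quad\text{for $k\le n$}.
\end{equation}
Hence $k\mapsto\Eb G_k$ is within $1$ of a linear function, and $|\Eb G_k|\le4\lambda k/m+1$.

By \eqref{Eq:add}, the martingale $M_k:=\Eb[G_n\mid x_1,\dots,x_k]-\Eb G_n$ is within $2$ of $G_k-\Eb G_k$. Unless one of $x_1,\dots,x_n$ is large, we therefore have
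\[
|q(w_k)|\le|M_k|+3+4\lambda n/m\quad\text{for $k\le n$}.
\]
The ratio $\lambda/\sigma$ is constant, so \eqref{Eq:max} is trivial for large $C_0$ unless $4\lambda n/m\le\eta\sigma/4$. In that case it follows from Doob's inequality at level $\eta\sigma/2$ and $\Eb M_n^2\le n\lambda^2/m$.

Similarly, the conditional expectation of $G_n(X)-G_n(X')$ given the first $k$ pairs of increments is a martingale within $2$ of $G_k(X)-G_k(X')$. Its second moment is at most $2\rho n\lambda^2/m$ by \eqref{Eq:ES}. We have $G_k(X)-G_k(X')=q(w_k)-q(w_k')$ for all $k\le n$, unless $x_i$ or $x_i'$ is large for some $i\in\Rc$ with $i\le n$. The exception has probability at most $\rho n/(2m)$, and Doob's inequality gives \eqref{Eq:noise}.
\end{proof}

From now on, $q$ and $\sigma$ are those attached to $m$ by this proposition.

\section{Robust functions on the boundary}\label{Sec:boundary}

\begin{theorem}\label{Thm:boundary}
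There are a robust sequence $(\Phi_m)$ and Borel functions $F_m:\partial\G\to[-1,1]$ such that, as $m\to\infty$,
\[
\Phi_m(X)-\Phi_m(TX)\to0\ \text{ for every $X$},\qquad\Eb|\Phi_m(X)-F_m(w_\infty)|\to0.
\]
\end{theorem}

Throughout this section $m$ is large. Join $w_{k-1}$ to $w_k$ by the geodesic $w_{k-1}\gamma_{x_k}$, which we call the $k$-th \emph{step}, and record $q$ along the resulting path:
\[
f^X(k,j):=q(w_{k-1}\gamma_{x_k}(j)),\qquad k\ge1,\quad0\le j\le|x_k|.
\]
We view $f^X$ as a sequence, in lexicographic order. Its part after the first $n$ steps agrees with $q(w_n)+f^{T^nX}$ up to an error of $1$. Let $O_n$ be the maximum minus the minimum of $f^X$ over the first $n$ steps. Put $\kappa_0:=c_0^2/5$, choose $b\ge0$ with
\[
\Pb(O_{2m}>b)\le\kappa_0\le\Pb(O_{2m}\ge b),
\]
and set $a:=(b+1)/2$. The ratio $a/\sigma$ need not be bounded, because $q$ may oscillate widely inside one step.

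\begin{lemma}\label{Lem:exit}
With $c_1:=c_0\kappa_0^2$, we have $\Pb(O_{5mK}<2a)\le(1-c_1)^K$ for all integers $K\ge1$.
\end{lemma}

\begin{proof}
With probability at least $\kappa_0^2$, both $O_{2m}$ and $O_{2m}\circ T^{3m}$ are at least $b$. Condition on the increments that determine these two variables. Let $\alpha$ and $\alpha'$ be the minima of $f^X$ and $f^{T^{3m}X}$ over their first $2m$ steps. By \eqref{Eq:two}, with conditional probability at least $c_0$,
\[
|q(w_{2m})+q(w_{2m,3m})+\alpha'-\alpha|\ge\sigma.
\]
Then $O_{5m}\ge b+\sigma-2\ge2a+2$. If this happens for one of the sequences $T^{5mj}X$ with $0\le j<K$, then $O_{5mK}\ge2a$. These $K$ trials are independent.
\end{proof}

For a real sequence $f$, finite or infinite, consider its first term outside $(s-a,s+a)$. Write $f\in\Uc(s)$ if this term exists and is at least $s+a$, and $f\in\Dc(s)$ if it exists and is at most $s-a$. Define
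\[
Z(f):=\sup\{s:f\in\Uc(s)\},
\]
a number within $a$ of the first term of $f$. The following properties are immediate.
\begin{itemize}
\item If $f\in\Uc(s)$ and $\tilde f\ge f+t$ termwise, then $\tilde f\in\Uc(s')$ for all $s'\le s+t$. The symmetric statement holds for $\Dc$. In particular, $Z$ is $1$-Lipschitz for the supremum norm.
\item If $s<Z(f)$, then $f\in\Uc(s)$. If $f\in\Dc(s)$, then $Z(f)\le s$.
\item If $s>Z(f)$ and two terms of $f$ differ by at least $2a$, then $f\in\Dc(s)$.
\end{itemize}
Write $Z(X):=Z(f^X)$, let $z_m$ be a median of $Z(X)$, and define
\[
\Phi_m(X):=\psi\big((Z(X)-z_m)/\sigma\big).
\]

\begin{lemma}\label{Lem:var}
For every $z\in\R$ we have $\Pb(|Z(X)-z|>\sigma/10)\ge\kappa_0$. Consequently, $\Var\Phi_m\ge\kappa_0/400$.
\end{lemma}

\begin{proof}
Suppose the first assertion fails, and put $f_i:=f^{T^{im}X}$ for $i=0,1,2$. Since $c_0^2>4\kappa_0$, with positive probability we have simultaneously
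\[
q(w_m)\ge\sigma,\quad q(w_{m,2m})\le-\sigma,\quad O_{2m}<2a,\quad|Z(f_i)-z|\le\sigma/10\ \ (i=0,1,2).
\]
Let $z_\pm:=z\pm\sigma/5$. By Lemma \ref{Lem:exit}, almost surely on this event each $f_i$ belongs to $\Uc(z_-)\cap\Dc(z_+)$.

After its first $m$ steps, $f_0$ is at least $f_1+\sigma-1$, so this part of $f_0$ belongs to $\Uc(z_+)$. As $f_0\in\Dc(z_+)$, it must take a value at most $z_+-a$ during its first $m$ steps. In the same way, the part of $f_1$ after its first $m$ steps belongs to $\Dc(z_-)$, so $f_1$ takes a value at least $z_-+a$ during its first $m$ steps. The corresponding value of $f_0$ is at least $z_-+a+\sigma-1$. Hence $O_{2m}\ge2a+3\sigma/5-1>2a$, a contradiction.

Taking $z=z_m$, we see that one of $\pm\Phi_m$ exceeds $1/10$ with probability at least $\kappa_0/2$, while it is non-positive with probability at least $1/2$. The variance bound follows.
\end{proof}

We shall twice use the following inequality, valid for real random variables $Y,Y'$ and $\Delta>0$:
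\begin{multline}\label{Eq:compare}
\Eb\Big|\psi\Big(\frac{Y-z_m}\sigma\Big)-\psi\Big(\frac{Y'-z_m}\sigma\Big)\Big|\\
\le\frac{2\Delta}\sigma+2\sup_s\Pb(Y'<s,\ Y>s+\Delta)+2\sup_s\Pb(Y<s,\ Y'>s+\Delta).
\end{multline}
Indeed, the left side is $\sigma^{-1}$ times the integral over $|s-z_m|\le\sigma$ of the probability that $s$ lies strictly between $Y$ and $Y'$, and $\int_\R\Pb(s<Y\le s+\Delta)\,ds=\Delta$.

\begin{lemma}\label{Lem:stable}
The sequence $(\Phi_m)$ is robust.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$, an integer $K\ge1$ and $s\in\R$. Put $n:=5mK$ and $\Delta:=2\eta\sigma$. Let $\iota$ be the index at which $f^X$ first leaves $(s+\Delta-a,s+\Delta+a)$, and let $\iota'$ be the index at which $f^{X'}$ first leaves $(s-a,s+a)$. Each of these indices is independent of $\Rc$. By Lemma \ref{Lem:exit} and \eqref{Eq:noise}, outside an event of probability at most
\[
p:=2(1-c_1)^K+2\rho+5C_0K\rho/\eta^2,
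\]
both indices lie in the first $n$ steps, neither lies in a resampled step, and $|q(w_k)-q(w_k')|\le\eta\sigma$ for all $k\le n$. In this case both sequences are defined at $\iota$ and at $\iota'$, and there they differ by at most $\eta\sigma+2\le\Delta$.

Suppose also that $Z(X)>s+\Delta$ and $Z(X')<s$, so that $f^X\in\Uc(s+\Delta)$ and $f^{X'}\in\Dc(s)$. Then $f^{X'}(\iota)\ge s+a$, which forces $\iota'<\iota$. Likewise $f^X(\iota')\le s+\Delta-a$, which forces $\iota<\iota'$. This is impossible, so
\[
\Pb_\rho(Z(X')<s,\ Z(X)>s+\Delta)\le p.
\]
By symmetry and \eqref{Eq:compare}, we get $\limsup_m\Eb_\rho|\Phi_m(X)-\Phi_m(X')|\le4\eta+4p$. Let $\rho\to0$, and then $K\to\infty$ and $\eta\to0$. The condition on the variance is Lemma \ref{Lem:var}.
\end{proof}

For $\xi\in\partial\G$ define
\[
Z(\xi):=\limsup_{g\in\G,\ g\to\xi}Z(q\circ\gamma_g),\qquad F_m(\xi):=\psi\big((Z(\xi)-z_m)/\sigma\big).
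\]
These functions are upper semicontinuous, hence Borel.

\begin{lemma}\label{Lem:read}
We have $\Eb|\Phi_m(X)-F_m(w_\infty)|\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Put $n:=5m^2$, $R:=\log m+2\delta$ and $\Delta:=R+\delta\lceil\log_2(n+1)\rceil+1$. We start with a deterministic observation.

$(*)$ Suppose that a path from $o$ to $v$ consists of at most $n$ geodesics, that $q>s-a$ along it, and that $q(v)\ge s+a$. If a geodesic $\gamma$ issuing from $o$ has a vertex $v'$ within $R$ of $v$, then $q\circ\gamma\in\Uc(s-\Delta)$.

Indeed, by (H3) the part of $\gamma$ up to $v'$ lies within $\Delta-1$ of the path. So $q>s-\Delta-a$ on this part, while $q(v')\ge s-\Delta+a$.

Fix $s$, and consider the stopping time
\[
\tau:=\inf\{k\ge0:q\circ\gamma_{w_k}\in\Uc(s-\Delta)\}.
\]
If $Z(X)>s$ and $O_n\ge2a$, then $f^X$ leaves $(s-a,s+a)$ upward at a vertex $v$ of some step $k\le n$. This vertex is within $\delta$ of $\gamma_{w_{k-1}}$ or of $\gamma_{w_k}$, so $(*)$ gives $\tau\le n$.

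Given $\tau\le n$, the strong Markov property and Lemma \ref{Lem:back} show that, with probability at least $1-\omega(\log m)$,
\[
(o|w_j)_{w_\tau}=(w_\tau^{-1}|w_{\tau,j})_o\le\log m\quad\text{for all $j\ge\tau$}.
\]
By (H1) we then have $(o|g)_{w_\tau}\le\log m+\delta$ for all $g$ close enough to $w_\infty$. Every vertex $u$ of $\gamma_{w_\tau}$ satisfies $(o|g)_u\le(o|g)_{w_\tau}$, so it is within $R$ of $\gamma_g$ by (H2). A second application of $(*)$ gives $q\circ\gamma_g\in\Uc(s-2\Delta)$. Thus
\[
\Pb\big(Z(X)>s,\ Z(w_\infty)<s-2\Delta\big)\le(1-c_1)^m+\omega(\log m).
\]
The same argument with $\Dc$ in place of $\Uc$ gives the same bound for $\Pb(Z(X)<s,\ Z(w_\infty)>s+2\Delta)$. Since $\Delta=O(\log m)$ and $\sigma\ge c_0\sqrt m$, the lemma follows from \eqref{Eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:boundary}]
The sequence $f^{TX}$ starts with $0$, so inserting $|x_1|+1$ zeros in front of it does not change $Z$. The resulting sequence is uniformly within $|x_1|+1$ of $f^X$. Hence $|\Phi_m(X)-\Phi_m(TX)|\le(|x_1|+1)/\sigma\to0$. The other assertions are Lemmas \ref{Lem:stable} and \ref{Lem:read}.
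\end{proof}

\section{Recovering block statistics from the endpoint}\label{Sec:list}

In this section $\mu$ has finite first moment. For $r:=\lfloor n/m\rfloor$, define $A=(A_1,\dots,A_r)$ by
\[
A_i:=\psi\big(q(w_{(i-1)m,im})/\sigma\big).
\]

\begin{proposition}\label{Prop:list}
Let $\e\in(0,1)$. For every large $m$ there is $c>0$ such that, for all large $n$, there are sets $\Lc(g)\subset[-1,1]^r$, $g\in\G$, with $\#\Lc(g)\le e^{\e r}$ and
\[
\Pb\big(\|A-v\|_1\le\e r\text{ for some $v\in\Lc(w_n)$}\big)\ge1-e^{-cn}.
\]
\end{proposition}

\begin{proof}
Put $\eta:=\e/11$, and choose $\zeta\in(0,1/4)$ with $16C_0\zeta/\eta^2\le\eta/4$. Choose an integer $J\ge1/\eta$ such that
\[
B:=2+\frac{J\,\Eb|x_1|}{\zeta l}\quad\text{satisfies}\quad12B^2\le e^{\e J}.
\]
With these constants fixed, let $m$ be large and set
\[
N:=Jm,\qquad u:=\lfloor n/N\rfloor,\qquad\Delta:=\zeta lm,\qquad R:=m^{1/4}.
\]
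Note that $R/\sigma\to0$ as $m\to\infty$. For $0\le j<u$ let $h_j:=w_{jN,(j+1)N}$.

\emph{Step 1: most $h_j$ appear along $\gamma_{w_n}$.} Call $j$ \emph{aligned} if
\[
(w_{jN}^{-1}|h_j)_o\le R,\qquad(h_j^{-1}|w_{(j+1)N,n})_o\le R,\qquad|h_j|>2R+\delta.
\]
Conditions of this kind also underlie the pivotal times of \cite{Gou}. By Lemma \ref{Lem:back}, the first condition fails with probability at most $\omega(R)$ given all earlier increments, and the second fails with probability at most $\omega(R)$ given all later increments. Failures of the third are independent, with probability tending to $0$ as $m\to\infty$. Each of the three numbers of failures is thus dominated by a binomial variable with small parameter. Hence at most $\eta u$ indices are not aligned, except with probability exponentially small in $n$.

For aligned $j$ we claim that
\begin{equation}\label{Eq:aligned}
d\big(w_{jN}\gamma_{h_j}(t),\ \gamma_{w_n}(|w_{jN}|+t)\big)\le9R\quad\text{for $0\le t\le|h_j|$}.
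\end{equation}
Write $P:=w_{jN}$, $P':=Ph_j$ and $v:=P\gamma_{h_j}(t)$. We have $(P'|w_n)_P=|h_j|-(P|w_n)_{P'}>R+\delta$, so $(o|w_n)_P\le R+\delta$ by (H1). Therefore
\[
|w_n|\ge|P|+|h_j|+d(P',w_n)-4R-2\delta.
\]
It follows that $(o|w_n)_v\le2R+\delta$ and $0\le|P|+t-|v|\le4R+2\delta$. By (H2), the distance in \eqref{Eq:aligned} is at most $8R+6\delta\le9R$.

\emph{Step 2: distance along $\gamma_{h_j}$ measures time.} For $0\le i<J$, call $(j,i)$ \emph{readable} if all but at most $\Delta/4$ of the integers $t\in[ilm+\Delta,ilm+3\Delta]$ satisfy
\[
t\le|h_j|\quad\text{and}\quad|q(\gamma_{h_j}(t))-q(w_{jN,jN+im})|\le\eta\sigma.
\]
We show that this fails with probability at most $\eta/2$ when $m$ is large. It suffices to take $j=0$. By the law of large numbers and the finiteness of the first moment, with probability tending to $1$,
\[
\max_{k\le N}\big||w_k|-lk\big|\le\Delta/2\quad\text{and}\quad2\sum_{k\le N}|x_k|\mathbf 1_{\{|x_k|>R\}}\le\Delta/4.
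\]
Then every $t$ under consideration is at most $|h_0|$. By (H3), each $\gamma_{h_0}(t)$ is within $\delta\lceil\log_2N\rceil$ of one of the first $N$ steps. A step of length $|x_k|>R$ accounts for at most $2|x_k|$ values of $t$. So, with at most $\Delta/4$ exceptions, $d(\gamma_{h_0}(t),w_k)\le2R$ for some $k\le N$. For such $t$ we have $|t-lk|\le\Delta$, hence $im\le k\le im+4\zeta m$, and
\[
|q(\gamma_{h_0}(t))-q(w_{im})|\le2R+2+\max_{k'\le4\zeta m}|q(w_{im,im+k'})|.
\]
By \eqref{Eq:max}, the maximum exceeds $\eta\sigma/2$ with probability at most $16C_0\zeta/\eta^2\le\eta/4$. This proves the assertion. Different values of $j$ are independent, so by Hoeffding's inequality at most $\eta uJ$ pairs are not readable, except with probability exponentially small in $n$.

\emph{Step 3: the list.} Let $p_j:=\lceil|w_{jN}|/\Delta\rceil$ for $0\le j\le u$. Then $1+|p_{j+1}-p_j|\le2+|h_j|/\Delta$, and the variables on the right are independent with mean at most $B$. By Markov's inequality, with probability at least $1-2^{-u}$,
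\begin{equation}\label{Eq:positions}
p_0=0\quad\text{and}\quad\prod_{j<u}(1+|p_{j+1}-p_j|)\le(2B)^u.
\end{equation}
The number of integer sequences satisfying \eqref{Eq:positions} is at most
\[
(2B)^{2u}\Big(\sum_{k\in\Z}(1+|k|)^{-2}\Big)^u\le(12B^2)^u\le e^{\e r}.
\]
Given $g\in\G$ and any non-negative integer sequence satisfying \eqref{Eq:positions}, let $Q_{j,i}$ be the lower median of the numbers $q(\gamma_g(t))$ over the integers
\[
t\in[(p_j+1)\Delta+ilm,\ (p_j+2)\Delta+ilm].
\]
Define $v_{jJ+i}:=\psi((Q_{j,i}-Q_{j,i-1})/\sigma)$ for $j<u$ and $1\le i<J$, and let the other coordinates of $v$ be zero. Let $\Lc(g)$ be the set of vectors obtained in this way.

Take $g=w_n$ and the true sequence $(p_j)$. If $j$ is aligned and $(j,i)$ is readable, then \eqref{Eq:aligned} gives
\[
|Q_{j,i}-q(w_{jN})-q(w_{jN,jN+im})|\le\eta\sigma+9R+2,
\]
because more than half of the numbers defining the median satisfy this bound. If $(j,i-1)$ is also readable, then $|v_{jJ+i}-A_{jJ+i}|\le3\eta$. Outside the exceptional events of the three steps, we conclude that for large $n$,
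\[
\|A-v\|_1\le3\eta r+(u+J)+2J\cdot\eta u+4\eta uJ\le11\eta r=\e r.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{Thm:1} and \ref{Thm:2}}\label{Sec:proofs}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
Take $\Phi_m$ and $F_m$ from Theorem \ref{Thm:boundary}, and let $c_m(\rho)$ be as in Lemma \ref{Lem:robust}. For each fixed $k$, the product $\Phi_m(X)\Phi_m(X')$ differs from $\Phi_m(T^kX)\Phi_m(T^kX')$ by a bounded quantity that tends to zero. Hence
\[
\Eb_\rho\big[G\cdot\big(\Phi_m(X)\Phi_m(X')-c_m(\rho)\big)\big]\to0
\]
for every bounded $G$ depending on finitely many pairs of increments. By approximation in $L^1$, this holds for every bounded measurable $G$. Replacing $\Phi_m(X)$ by $F_m(w_\infty)$, and likewise for $X'$, we obtain
\begin{equation}\label{Eq:weak}
\int G(\xi,\xi')\big(F_m(\xi)F_m(\xi')-c_m(\rho)\big)\,d\nu_{\pi^\rho}(\xi,\xi')\to0
\end{equation}
for every $\rho\in[0,1]$ and every bounded Borel function $G$ on $(\partial\G)^2$.

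Let $\rho<\rho'$, and let $\chi:=\nu_{\pi^\rho}\wedge\nu_{\pi^{\rho'}}$ be the common part of the two harmonic measures. It has a bounded density with respect to each of them. Applying \eqref{Eq:weak} to these densities and subtracting gives
\[
(c_m(\rho)-c_m(\rho'))\,\chi\big((\partial\G)^2\big)\to0.
\]
By Lemma \ref{Lem:robust}, $\chi=0$. Thus the harmonic measures are mutually singular.

On the metrizable space $(\G\cup\partial\G)^2$, the measures $\pi_n^\rho$ and $\pi_n^{\rho'}$ converge weakly to $\nu_{\pi^\rho}$ and $\nu_{\pi^{\rho'}}$. Total variation is lower semicontinuous under weak convergence, so $\|\pi_n^\rho-\pi_n^{\rho'}\|_\TV\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
Define $A'$ from $X'$ in the same way as $A$ from $X$, and let $\alpha:=\Eb A_1$. The sequence $\psi(q(w_m)/\sigma)$ is robust by \eqref{Eq:two} and \eqref{Eq:noise}. By Lemma \ref{Lem:robust}, there is $\beta\in(0,1)$ such that $\Eb_\rho[A_1A_1']\ge\alpha^2+\beta$ for all large $m$. Put $\e:=\beta^2/256$, and fix such an $m$ for which Proposition \ref{Prop:list} applies. Hoeffding's inequality gives
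\begin{equation}\label{Eq:Hoeffding}
\begin{split}
\Pb_\rho\big(\langle A,A'\rangle<(\alpha^2+3\beta/4)r\big)&\le e^{-\beta^2r/32},\\
\Pb_1\big(\langle A,A'\rangle\ge(\alpha^2+\beta/4)r\big)&\le e^{-\beta^2r/32}.
\end{split}
\end{equation}

For $g\in\supp\mu_n$, call $v\in\Lc(g)$ \emph{plausible} if
\[
\Pb(\|A-v\|_1\le\e r\mid w_n=g)\ge e^{-2\e r}.
\]
Since $\#\Lc(g)\le e^{\e r}$, the probability that $A$ is within $\e r$ of an implausible member of $\Lc(w_n)$ is at most $e^{-\e r}$. Let $E_n$ be the set of pairs $(g,g')$ for which some plausible $v\in\Lc(g)$ and $v'\in\Lc(g')$ satisfy $\langle v,v'\rangle\ge(\alpha^2+\beta/2)r$.

Moving two vectors of $[-1,1]^r$ by at most $\e r$ each in $\ell^1$ changes their scalar product by at most $2\e r\le\beta r/4$. Hence
\[
\pi_n^\rho(E_n)\ge1-2e^{-cn}-2e^{-\e r}-e^{-\beta^2r/32}.
\]
Under $\Pb_1$ the two walks are independent. Given that their endpoints form a specified pair in $E_n$, the second event in \eqref{Eq:Hoeffding} therefore has probability at least $e^{-4\e r}$. It follows that
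\[
(\mu_n\times\mu_n)(E_n)\le e^{4\e r-\beta^2r/32}=e^{-\beta^2r/64}.
\]
As $r=\lfloor n/m\rfloor$, this proves the exponential estimate.

Finally, $2H(\mu_n)-H(\pi_n^\rho)$ is the relative entropy of $\pi_n^\rho$ with respect to $\mu_n\times\mu_n$. Passing to the partition generated by $E_n$ gives
\[
2H(\mu_n)-H(\pi_n^\rho)\ge\pi_n^\rho(E_n)\frac{\beta^2r}{64}-\log2.
\]
Dividing by $n$, we obtain $2h(\mu)-h(\pi^\rho)\ge\beta^2/(64m)>0$.
\end{proof}

\begin{example}\label{Ex:slow}
A finite logarithmic moment does not suffice for the exponential rate. On the free group of rank two, let $\mu$ be the law of a uniformly chosen positive word of random length $L$, where $\Pb(L=k)=cj^{-3}2^{-j}$ for $2^j\le k<2^{j+1}$ and $j\ge1$. We claim that
\[
\frac1n\log\big(1-\|\pi_n^\rho-\mu_n\times\mu_n\|_\TV\big)\to0\quad\text{for every $\rho>0$}.
\]
Fix a large integer $B$ and let $j:=2Bn$. Consider the event that $1,n\in\Rc$, that $x_1,x_n,x_1',x_n'$ have lengths in $[2^j,2^{j+1})$, and that the other increments of both walks up to time $n$ have lengths at most $B$. Under both $\Pb_\rho$ and $\Pb_1$, it has probability at least
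\[
p_n:=\rho^2c^4j^{-12}(1-2\Pb(L>B))^n.
\]
Condition on this event and on the middle increments. Then $w_n$ and $w_n'$ are independent, and $w_n=x_1vx_n$ for a fixed word $v$ of length $k\le Bn$. Given $|w_n|$, the position of $v$ is uniform on an interval of $M$ integers, and $M\ge2^j/n$ with probability $1-o(1)$. The conditional density of $w_n$ with respect to a uniform positive word of the same length is $2^k/M$ times the number of occurrences of $v$ at these positions. Its variance is at most $2k2^k/M=o(1)$. Also, shifting $|x_1|+|x_n|$ by $k$ changes its law by at most $k2^{-j}$ in total variation. So the conditional law of $(w_n,w_n')$ is within $o(1)$ of a law that depends neither on $\rho$ nor on the middle increments. Thus $1-\|\pi_n^\rho-\mu_n\times\mu_n\|_\TV\ge(1-o(1))p_n$, and the claim follows because $B$ is arbitrary.
\end{example}

\section{Proof of Theorem \ref{Thm:3}}\label{Sec:example}

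Let $V:=\mathbb F_2[t,t^{-1},(1+t)^{-1}]$. Let $\G$ be the group of affine maps of $V$ generated by $y\mapsto y+1$, $y\mapsto ty$ and $y\mapsto(1+t)y$. This is the version in characteristic two of Baumslag's metabelian group \cite{Bau}. For integers $a<b$ and $L\ge0$, put
\[
U(a,b,L):=\big\{t^a(1+t)^{-L}P: P\in\mathbb F_2[t],\ \deg P<b-a+L\big\}.
\]
This space has dimension $b-a+L$. It consists of the elements of $V$ with order at least $a$ at $0$, degree less than $b$, and a pole of order at most $L$ at $1$. Computing the dimension of an intersection from this description gives
\begin{equation}\label{Eq:merge}
U(a,b,L)+U(a',b',L')=U(a\wedge a',b\vee b',L\vee L')\quad\text{if}\quad(a\vee a')-(b\wedge b')\le L\wedge L',
\end{equation}
where $\wedge$ and $\vee$ denote minimum and maximum.

Let $L$ be a random integer with $\Pb(L\ge j)=(j+1)^{-5/4}$ for $j\ge0$. Given $L$, let $v$ be uniform in $U(0,1,L)$. Define $\mu$ to be the law of the map $y\mapsto v+ty$. This map has word length $O(L+1)$, so $\mu$ has finite first moment.

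In this section we index the increments from $0$, and resampling acts on the pairs $(L_k,v_k)$. The linear part of $w_n$ is $t^n$, so we identify $w_n$ with its translation part $\sum_{0\le k<n}t^kv_k$. By \eqref{Eq:merge}, given the $L_k$ it is uniform on $U(0,n,M)$, where $M:=\max_{0\le k<n}L_k$. In particular, $h(\mu)\ge\log2$.

The point of the construction is that the resampled increments alone can span this whole space. Extend the independent families $(L_k)$ and $\Rc$ to all of $\Z$, and for an interval $I$ put
\[
E(I):=\sum_{k\in I\cap\Rc}U(k,k+1,L_k).
\]

\begin{lemma}\label{Lem:span}
There is $\rho_1\in(0.99,1)$ such that $\Pb_\rho\big(U(0,n,0)\subset E([0,n))\big)\ge0.99$ for all $\rho\ge\rho_1$ and all $n\ge1$.
\end{lemma}

\begin{proof}
We use a multiscale induction. Let $r_0$ be a large integer, $r_{i+1}:=\lceil r_i^{3/2}\rceil$, and $\rho_1:=1-r_0^{-4}$. Let $B_i(j)$ be the event that $t^j\notin E([j-r_i,j+r_i])$. Its probability $p_i$ does not depend on $j$. We show that $p_i\le r_i^{-4}$. For $i=0$ this holds because $B_0(j)$ implies $j\notin\Rc$.

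Let $I^+:=(2r_i,r_{i+1}-r_i]$ and $I^-:=-I^+$. Suppose that no $B_i(j)$ with $j\in I^-\cup I^+$ occurs, and that each of $I^\pm$ contains some $k\in\Rc$ with $L_k\ge4r_i+1$. By \eqref{Eq:merge}, the space $E([-r_{i+1},r_{i+1}])$ then contains
\[
U(r_i-r_{i+1},\,-2r_i,\,4r_i+1)\quad\text{and}\quad U(2r_i+1,\,r_{i+1}-r_i+1,\,4r_i+1).
\]
By \eqref{Eq:merge} again, it contains $t^0$, so $B_{i+1}(0)$ does not occur. Moreover, $B_{i+1}(0)\subset B_i(0)$, and $B_i(0)$ is independent of $B_i(j)$ for $|j|>2r_i$. Thus
\[
p_{i+1}\le2r_{i+1}p_i^2+2\exp\big(-\rho(r_{i+1}-3r_i)(4r_i+2)^{-5/4}\big).
\]
If $p_i\le r_i^{-4}$, then the right side is $O(r_i^{-13/2})$, which is at most $r_{i+1}^{-4}$ when $r_0$ is large. This completes the induction.

Group the integers $j\in[0,n)$ by their distance to $\{0,n-1\}$. The probability that some $t^j$ is missing from $E([0,n))$ is then at most $2r_0^{-3}+\sum_i2r_{i+1}r_i^{-4}$, which is less than $0.01$ for large $r_0$.
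\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:3}]
Let $\rho\ge\rho_1$, and let $j_n$ be the least $j$ with $\Pb(L\ge j)\le1/n$. Let $\mathcal G$ be the event that $U(0,n,0)\subset E([0,n))$, that $M$ is attained at a resampled index, and that $M\ge j_n$. Since $\Pb(M\ge j_n)\to1-1/e$, we have $\Pb_\rho(\mathcal G)\ge1/2$ for large $n$.

On $\mathcal G$ we have $E([0,n))=U(0,n,M)$ by \eqref{Eq:merge}. Given $\Rc$, the $L_k$ and $X'$, the variables $v_k$ with $k\in\Rc$ are independent and uniform, and the other $v_k$ are fixed. So on $\mathcal G$ the conditional law of $w_n$ is the uniform measure $u_M$ on $U(0,n,M)$. A union bound over the resampled index attaining $M$ gives
\[
\Pb_\rho(\mathcal G,\ w_n=g,\ w_n'=g')\le\sum_{j\ge j_n}n\Pb(L=j)\,u_j(g)\,\mu_n(g').
\]
For $j\ge j_n$ we have $\Pb(M=j)\ge n\Pb(L=j)(1-1/n)^{n-1}\ge n\Pb(L=j)/e$. Hence the right side is at most $e\,\mu_n(g)\mu_n(g')$. The left side is also at most $\pi_n^\rho(g,g')$, and its sum over $(g,g')$ is at least $1/2$. Therefore
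\[
\|\pi_n^\rho-\mu_n\times\mu_n\|_\TV\le1-\frac1{2e}\quad\text{for large $n$}.
\]

By the Shannon theorem for random walks \cite[Theorem 2.1]{KV}, for each $\e>0$ the measure $\pi_n^\rho$ gives mass $1-o(1)$ to a set of at most $e^{n(h(\pi^\rho)+\e)}$ points. By the same theorem, $\mu_n\times\mu_n$ gives mass $o(1)$ to every set of at most $e^{n(2h(\mu)-\e)}$ points. So $h(\pi^\rho)<2h(\mu)$ forces the distance to tend to $1$. It follows that $h(\pi^\rho)=2h(\mu)$ for $\rho\ge\rho_1$.

On the other hand, subadditivity and conditioning on whether one of the first $k$ increments is resampled give
\[
k\,h(\pi^\rho)\le H(\pi_k^\rho)\le(1+k\rho)H(\mu_k)+\log2.
\]
Taking $k$ large and then $\rho$ small yields $h(\pi^\rho)<2h(\mu)$. This provides $\rho_0$.
\end{proof}

\appendix

\section{A proof of Proposition \ref{Prop:qm}}\label{App}

High powers $a,b$ of two independent loxodromic elements of $\Sigma$ freely generate a free group $F$ that is quasi-isometrically embedded in $\G$. Positive words in $a,b$ lie in $\Sigma$. Call two nontrivial elements of $F$ \emph{commensurable} if they have nonzero powers that are conjugate in $\G$. Call $f\in F$ \emph{reversible} if a positive power of $f$ is conjugate in $\G$ to a negative power of $f$.

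We use the following result of Bestvina and Fujiwara \cite[Propositions 4, 5 and 6(4)]{BF}; their condition WPD follows from acylindricity. If $f\in F$ is cyclically reduced and not reversible, and $f',f''\in F\setminus\{o\}$ are not commensurable with $f$, then the counting quasimorphism of a high power of $f$ is unbounded on $\langle f\rangle$ and vanishes on $\langle f'\rangle$ and $\langle f''\rangle$. By its definition, this quasimorphism is bounded in absolute value by $|\cdot|$. The elements to which this is applied in \cite{BF} involve negative powers, whereas we need elements of $\Sigma$.

\begin{lemma}\label{Lem:words}
Fix a nonempty positive word $f'$, and let $f$ be a uniformly chosen positive word of length $n^3$. With probability tending to $1$ as $n\to\infty$, the element $f$ is neither reversible nor commensurable with $f'$.
\end{lemma}

\begin{proof}
For a positive word $f$, let $f(i)$, $i\in\Z$, be the successive vertices of its axis in the Cayley tree of $F$, with $f(0)=o$. These axes are quasi-geodesics in $\G$ with uniform constants. Suppose that $gf^kg^{-1}=\tilde f^{\,k'}$ for positive words $f,\tilde f$, with $k>0$ and $k'\ne0$. By the Morse lemma there is a quasi-isometry $\phi$ of $\Z$ such that
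\[
d\big(gf(i),\tilde f(\phi(i))\big)\le R\quad\text{for all $i$}.
\]
Here $R$ and the constants of $\phi$ depend only on $F$ and $\G$, and $\phi$ exchanges the ends of $\Z$ if $k'<0$. Say that $v\in F$ is \emph{similar} to $v'\in F$ if $|h|\le R$ and $d(hv,v')\le R$ for some $h\in\G$. Then $f(i)^{-1}f(j)$ is similar to $\tilde f(\phi(i))^{-1}\tilde f(\phi(j))$ for all $i,j$.

We claim that the number of $v\in F$ similar to a given $v'$ is bounded by a constant $M$. It suffices to count those $v$ that begin with a given reduced word $u$ of a large fixed length. Suppose that $v_1,v_2$ are two of them, with corresponding elements $h_1,h_2$. Then $h:=h_1^{-1}h_2$ satisfies $|h|\le2R$ and $d(hv_2,v_1)\le2R$. By the Morse lemma, both $u$ and $hu$ lie uniformly close to $\gamma_{v_1}$, and their distances from $o$ differ by at most $2R$. So $d(u,hu)$ is bounded independently of $u$. If $u$ is long enough, acylindricity bounds the number of possible $h$. For fixed $v_1$ and $h$, the possible $v_2$ form a subset of $F$ of diameter at most $4R$, whose cardinality is bounded. This proves the claim.

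Now let $f$ be random. Let $v_1$ and $v_2$ be its subwords in the positions $(0,n]$ and $(n^2,n^2+n]$. If $f$ is commensurable with $f'$, then $v_1$ is similar to some $f'(i)^{-1}f'(j)$ with $|i-j|=O(n)$. By periodicity there are $O(n)$ such elements, so this has probability $O(n2^{-n})$.

Suppose that $f$ is reversible, and take $\tilde f=f$. Then $v_1$ is similar to the element read along the axis from $\phi(0)$ to $\phi(n)$, and $v_2$ to the element read from $\phi(n^2)$ to $\phi(n^2+n)$. Call these intervals $I_1$ and $I_2$. They have length $O(n)$. Since $\phi$ exchanges the ends, $\phi(0)-\phi(n^2)$ is positive and comparable to $n^2$. If $I_1$ meets the positions of $v_1$ modulo $n^3$, then for large $n$ the interval $I_2$ lies in $[-Cn^2,0]$ modulo $n^3$, for a constant $C$, and so avoids the positions of $v_2$. Thus some $v_i$ is similar to the element read along an oriented interval of length $O(n)$ that avoids its own positions modulo $n^3$. There are $O(n^4)$ such intervals modulo $n^3$. For each of them, independence bounds the probability by $M2^{-n}$. The lemma follows.
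\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:qm}]
Put $f_0:=a$. By Lemma \ref{Lem:words}, we can choose in turn positive words $f_1,f_2$ that are not reversible, such that $f_0,f_1,f_2$ are pairwise non-commensurable. Homogenize the quasimorphisms given by \cite{BF} for $f_1$ and $f_2$, and multiply them by a small positive constant. This gives $q_1,q_2$ of defect at most $1/2$, with $|q_i(g)|\le|g|/2$, $q_i(f_i)\ne0$, and $q_i(f_j)=0$ for $j\ne i$. Each $f_j$ lies in $\supp\mu_{r_j}$ for some $r_j\ge1$. Take a large common multiple $r$ of $r_0,r_1,r_2$, and replace $f_j$ by $f_j^{r/r_j}$.
\end{proof}

\begin{thebibliography}{BKS99}

\bibitem[Bau72]{Bau}
G.~Baumslag.
A finitely presented metabelian group with a free abelian derived group of infinite rank.
{\em Proc. Amer. Math. Soc.}, 35:61--62, 1972.

\bibitem[BT26]{BT}
T.~B\'enard and R.~Tanaka.
Noise stability on hyperbolic groups.
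{\em Ann. H. Lebesgue}, 9:677--689, 2026. arXiv:2501.08487.

\bibitem[BB23]{BB}
I.~Benjamini and J.~Brieussel.
Noise sensitivity of random walks on groups.
{\em ALEA Lat. Am. J. Probab. Math. Stat.}, 20(2):1139--1164, 2023.

\bibitem[BKS99]{BKS}
I.~Benjamini, G.~Kalai, and O.~Schramm.
Noise sensitivity of Boolean functions and applications to percolation.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 90:5--43, 1999.

\bibitem[BF02]{BF}
M.~Bestvina and K.~Fujiwara.
Bounded cohomology of subgroups of mapping class groups.
{\em Geom. Topol.}, 6:69--89, 2002.

\bibitem[BH11]{BH}
M.~Bj\"orklund and T.~Hartnick.
Biharmonic functions on groups and limit theorems for quasimorphisms along random walks.
{\em Geom. Topol.}, 15:123--143, 2011.

\bibitem[Erd45]{Erd}
P.~Erd\H os.
On a lemma of Littlewood and Offord.
{\em Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem[Gou22]{Gou}
S.~Gou\"ezel.
Exponential bounds for random walks on hyperbolic spaces without moment conditions.
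{\em Tunis. J. Math.}, 4(4):635--671, 2022.

\bibitem[JP26]{JP}
R.~Jeong and F.~Pernice.
The random subsequence model and uniform codes for the deletion channel.
arXiv:2604.07234, 2026.

\bibitem[Kai00]{Kai}
V.~A. Kaimanovich.
The Poisson formula for groups with hyperbolic properties.
{\em Ann. of Math. (2)}, 152(3):659--692, 2000.

\bibitem[KV83]{KV}
V.~A. Kaimanovich and A.~M. Vershik.
Random walks on discrete groups: boundary and entropy.
{\em Ann. Probab.}, 11(3):457--490, 1983.

\bibitem[MT18]{MT}
J.~Maher and G.~Tiozzo.
Random walks on weakly hyperbolic groups.
{\em J. Reine Angew. Math.}, 742:187--239, 2018.

\bibitem[MS20]{MS}
P.~Mathieu and A.~Sisto.
Deviation inequalities for random walks.
{\em Duke Math. J.}, 169(5):961--1036, 2020.

\bibitem[O'D14]{OD}
R.~O'Donnell.
{\em Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[Osi16]{Osin}
D.~Osin.
Acylindrically hyperbolic groups.
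{\em Trans. Amer. Math. Soc.}, 368(2):851--888, 2016.

\bibitem[Tan24]{Tan}
R.~Tanaka.
Non-noise sensitivity for word hyperbolic groups.
{\em Ann. Fac. Sci. Toulouse Math. (6)}, 33(5):1487--1510, 2024. arXiv:2211.03951.

\end{thebibliography}

\end{document}
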